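\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Recovering the environment from the rate function]{Recovering the law of
a random environment from the quenched large deviation rate function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether the quenched rate function $I_q$ of a random walk in a
uniformly elliptic i.i.d.\ random environment determines the law of the
environment.

For nearest-neighbor space-time walks in dimension $1+1$ it does. If two laws
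first differ in their $k$th moment, $k\geq2$, then their rate functions differ
by $|\xi-\xi_o|^{3k-2+o(1)}$ near the velocity $\xi_o$, with an explicit sign.

In higher dimensions we consider environments that mix two given step
distributions with a random weight. For space-time walks in dimension $d+1$,
the germ of $I_q$ at $\xi_o$ determines the law of this weight if and only if
$d\leq2$. For the usual (space-only) nearest-neighbor walk on $\Z^d$, the whole
function $I_q$ determines it in every dimension $d\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The models}
Let $\cR\subset\Z^d$ be a finite set of steps. Fix functions
$a,v:\cR\to\mathbb{R}$, a nondegenerate compact interval $J$ and $\kappa>0$
such that
\begin{equation}\label{line}
\sum_za(z)=1,\qquad\sum_zv(z)=0,\qquad v\neq0,\qquad
a+sv\geq\kappa\ \text{ on $\cR$ for all }s\in J.
\end{equation}
Given a probability measure $\mu$ on $J$, attach i.i.d.\ variables $\eta$ with
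law $\mu$ to the sites. At a site carrying the value $\eta$, the walk
$(X_n)_{n\geq0}$ takes the step $z$ with probability
$$\pi(z)=a(z)+\eta\,v(z).$$
We call this a \textit{one-parameter environment}. Every uniformly elliptic
i.i.d.\ environment with two possible steps has this form. So does every
two-valued one, and every one in which only the split between the steps $e_1$
and $-e_1$ is random.

In a \textit{space-time} random walk in random environment (RWRE), the sites
are the pairs $(t,x)\in\Z\times\Z^d$, the step at time $t$ uses
$\eta_{t,X_t}$, and we say that the dimension is $d+1$. In a
\textit{space-only} RWRE, the sites are the points of $\Z^d$ and
$\cR=\{\pm e_i\}_{i=1}^d$. Except in Theorem \ref{global} and Section
\ref{secglobal}, the walk is space-time and we assume that $\cR-\cR$ generates
$\Z^d$. This can always be arranged by an affine change of coordinates, with
$d$ the dimension of the convex hull of $\cR$.

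We write $\PP,\E$ for the law of the environment $\omega$, and
$P_o^\omega,E_o^\omega$ for the quenched law of the walk started at the
origin. The limit
$$\Lambda_q^\mu(\theta):=\lim_{n\to\infty}\frac1n\log
E_o^\omega\big[e^{\langle\theta,X_n\rangle}\big]$$
exists almost surely and is deterministic. Under $P_o^\omega$, the laws of
$X_n/n$ satisfy a large deviation principle whose rate function $I_q^\mu$ is
the convex conjugate of $\Lambda_q^\mu$; see \cite{Varadhan,RSY}.

In the space-time case the averaged walk has i.i.d.\ steps with law
$q:=\E\pi$. Its rate function $I_a\leq I_q^\mu$ is the convex conjugate of
$\log\phi$, where $\phi(\theta):=\sum_zq(z)e^{\langle\theta,z\rangle}$. Both
rate functions vanish only at the velocity $\xi_o:=\sum_zzq(z)$.

\subsection{Previous results on large deviations for RWRE}
Much of the literature compares $I_q$ with $I_a$. For space-only walks on $\Z$
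see \cite{CGZ}. Yilmaz \cite{Y09,Y11} proved that the two functions agree near
the velocity for space-time walks in dimension at least $3+1$, and for
non-nestling space-only walks in dimension at least four. Yilmaz and Zeitouni
\cite{YZ} showed that this fails for nondegenerate space-time walks in
dimensions $1+1$ and $2+1$, and for a class of space-only walks on $\Z^2$ and
$\Z^3$. More recent work treats low disorder \cite{BMRS}, the boundary of the
domain \cite{BMRSb}, and a neighborhood of the origin \cite{RRSW}.

In the space-time case, $I_a$ is itself a quenched rate function: it belongs to
the point mass at the mean of $\mu$. The space-time theorems of \cite{YZ} thus
say that in low dimensions $I_q$ distinguishes a random environment from a
deterministic one. They leave open how much more $I_q$ retains.

Little is known about this, partly because $I_q$ is explicit only in solvable
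cases such as the beta RWRE \cite{BC}. Inequalities between time constants or
free energies are available when the two laws are comparable in a stochastic
order, such as the convex order \cite{BK,Nguyen}. Two arbitrary laws need not
be comparable. In the moderate deviation regime, the limiting fluctuations of
quenched probabilities reveal an effective noise strength \cite{HDCC,DP}, but
these limits are universal and do not identify the law. We know of no earlier
theorem that recovers an arbitrary law from a quenched rate function in a model
with more than one space or time direction.

\subsection{Our results}
The data $\cR,a,v,J$ are fixed and the law on $J$ is unknown. If
$\mu\neq\nu$, their moments do not all agree, since $J$ is compact. Throughout,
$k$ is the smallest positive integer such that
$$\Delta:=\int s^k\,(\mu-\nu)(ds)\neq0 .$$

In dimension $1+1$ the one-parameter form is no restriction for
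nearest-neighbor walks, and each moment appears at its own order.

\begin{theorem}\label{oneplusone}
Consider space-time RWRE with $\cR=\{0,1\}$ and $\pi(1)=\eta\in J\subset(0,1)$.
If $\mu\neq\nu$ have the same mean $\xi_o$, then as $\xi\to\xi_o$,
$$I_q^\mu(\xi)-I_q^\nu(\xi)=(-1)^k\sgn\big(\Delta(\xi-\xi_o)^k\big)\,
|\xi-\xi_o|^{3k-2+o(1)}.$$
In particular, the restriction of $I_q$ to any one-sided neighborhood of the
velocity determines the law of the environment.
\end{theorem}

The dimension that separates equality from inequality of $I_q$ and $I_a$ also
separates knowing only the mean from knowing the entire law.

\begin{theorem}\label{dichotomy}
Consider space-time RWRE in dimension $d+1$ and assume \eqref{line}.
\begin{itemize}
\item[(a)] Let $d\leq2$. If $I_q^\mu=I_q^\nu$ on a neighborhood of the velocity
of $\mu$, then $\mu=\nu$.
\item[(b)] Let $d\geq3$. Then $I_q^\mu=I_a$ on a neighborhood of the velocity,
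so the germ of $I_q^\mu$ there depends only on the mean of $\mu$.
\end{itemize}
\end{theorem}

Part (b) is the theorem of \cite{Y09} for our step sets, and we include its
short proof for completeness. In dimension $2+1$, part (a) cannot be read from
a Taylor expansion, because $I_q$ and $I_a$ agree to all orders at $\xi_o$; see
Theorem \ref{main}.

If all velocities may be used, the restriction on the dimension disappears and
space-only walks are covered as well. No ballisticity or low disorder is
assumed.

\begin{theorem}\label{global}
Let $d\geq2$ and $\cR=\{\pm e_i\}_{i=1}^d$, and assume \eqref{line}. For
space-only RWRE, and also for space-time RWRE, $I_q^\mu=I_q^\nu$ implies
$\mu=\nu$.
\end{theorem}

When $d=2$, this includes the space-only class studied in \cite{YZ}, without
its symmetry, drift and smallness conditions. We do not treat general
multi-parameter environments; see Section \ref{secopen}.

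The proofs interpolate between $\mu$ and $\nu$, in the spirit of Lindeberg's
method \cite{Chatterjee}. The leading term is a sum over sites of the $k$th
powers of their influences on the logarithm of a partition function. An
intertwining relation shows that all influences have the same sign, so this sum
has no cancellation. For two steps the relation is the familiar duality of
\cite{SSS}. The sum is bounded from below by the fractional moment method and
the change of measure of Lacoin \cite{Lacoin}, which were brought to RWRE in
\cite{YZ}. Most of the work lies in showing that the $(k+1)$st powers are
negligible in comparison. This is delicate in dimension $2+1$, where both sums
are smaller than every power of the tilt.

Section \ref{seccompare} reduces Theorems \ref{oneplusone} and
\ref{dichotomy}(a) to a comparison of these two sums. Section \ref{secinfl}
makes the comparison and proves Theorem \ref{dichotomy}(b). In Section
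\ref{secglobal} we derive Theorem \ref{global} by passing to an edge of the set
of velocities.

\section{Comparing two space-time environments}\label{seccompare}

\subsection{Reducing to moment generating functions}
Let $V(\theta):=\sum_zv(z)e^{\langle\theta,z\rangle}$. This is a nonzero
analytic function with $V(0)=0$.

\begin{theorem}\label{main}
Let $d\leq2$, and let $\mu\neq\nu$ have the same mean. For all sufficiently
small $\theta$ with $V(\theta)\neq0$, the quantity
$$\mathcal{D}(\theta):=(-1)^{k-1}\sgn\big(\Delta V(\theta)^k\big)
\big(\Lambda_q^\mu(\theta)-\Lambda_q^\nu(\theta)\big)$$
is positive. As $\theta\to0$, we have
$\mathcal{D}(\theta)=|V(\theta)|^{3k-2+o(1)}$ if $d=1$. If $d=2$, then
$\mathcal{D}(\theta)\geq\exp\{-CV(\theta)^{-4}\}$ and
$\mathcal{D}(\theta)=o(|V(\theta)|^K)$ for every $K$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{oneplusone} and \ref{dichotomy}(a)]
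We use the bounds
\begin{equation}\label{crude}
\E\log\sum_z\pi(z)e^{\langle\theta,z\rangle}\leq\Lambda_q(\theta)
\leq\log\phi(\theta),
\end{equation}
which follow from Jensen's inequality (see Lemma \ref{finite}).

Under the hypothesis of Theorem \ref{dichotomy}(a), the two velocities
coincide. Since $I_q\geq I_a\geq c|\xi-\xi_o|^2$, the supremum in
$\Lambda_q(\theta)=\sup_\xi\{\langle\theta,\xi\rangle-I_q(\xi)\}$ is attained
within distance $C|\theta|$ of $\xi_o$. Hence $\Lambda_q^\mu=\Lambda_q^\nu$ near
$0$. The two sides of \eqref{crude} differ by $O(V(\theta)^2)$, so $k=1$ would
give $\Lambda_q^\mu-\Lambda_q^\nu=(1+o(1))\Delta V$, a contradiction. Theorem
\ref{main} excludes $k\geq2$. Thus $\mu=\nu$.

In Theorem \ref{oneplusone}, $V(\theta)=e^\theta-1$, and \eqref{crude} gives
$c\theta^2\leq\Lambda_q(\theta)-\theta\xi_o\leq C\theta^2$ near $0$. Let
$\theta_\mu$ maximize $\theta\xi-\Lambda_q^\mu(\theta)$, and define
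$\theta_\nu$ likewise. For $\xi$ near $\xi_o$, both have the sign and the order
of magnitude of $\xi-\xi_o$. Now apply Theorem \ref{main} to
$$(\Lambda_q^\nu-\Lambda_q^\mu)(\theta_\nu)\leq I_q^\mu(\xi)-I_q^\nu(\xi)
\leq(\Lambda_q^\nu-\Lambda_q^\mu)(\theta_\mu).\qedhere$$
\end{proof}

\subsection{Reducing to an estimate on influences}\label{ssinfl}
From now on the two laws have the same mean. Replacing $a$ by $q$ and
translating $J$, we assume that this mean is zero. This changes neither $k$ nor
$\Delta$. Put
$$Q(z)=Q_\theta(z):=\frac{q(z)e^{\langle\theta,z\rangle}}{\phi(\theta)},\qquad
D(z)=D_\theta(z):=\frac{v(z)e^{\langle\theta,z\rangle}}{\phi(\theta)},\qquad
\beta:=\sum_zD(z).$$
Thus $\beta=\beta(\theta)=V(\theta)/\phi(\theta)$. After decreasing $\kappa$,
\begin{equation}\label{rel}
\text{$Q$ is a probability vector,}\quad |D|\leq Q/\kappa,\quad
\kappa Q\leq Q+sD\leq Q/\kappa\ \text{ for }s\in J.
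\end{equation}
In the rest of this section we use nothing about $(Q,D)$ except \eqref{rel},
and the constants are uniform over such pairs. This will matter in Section
\ref{secglobal}.

Regard $Q$ and $D$ as matrices, $Q(x,y)=Q(y-x)$, and regard $\eta_t$ as the
diagonal matrix with entries $\eta_{t,x}$. Define
$$K_t:=Q+\eta_tD,\qquad K_{s,t}:=K_sK_{s+1}\cdots K_{t-1},\qquad
W_n:=(K_{0,n}\one)(0).$$
Then $W_n=\phi(\theta)^{-n}E_o^\omega[e^{\langle\theta,X_n\rangle}]$ is a sum
of positive weights of paths, and $\E W_n=1$. Let $\mathsf{P}_n$ be the
probability measure on paths that is proportional to these weights. Put
$g_n:=-\E\log W_n\geq0$.

\begin{lemma}\label{finite}
For every centered law on $J$ there is a $g\geq0$ such that
$n^{-1}\log W_n\to-g$ almost surely, and
$$ng\leq g_n\leq ng+C\sqrt n\log(n+1),\qquad
\E W_n^\alpha\leq e^{-\alpha g_n+C\alpha^2n}\quad(\alpha>0).$$
\end{lemma}

\begin{proof}
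By Jensen's inequality $(g_n)$ is subadditive, so $g_n/n\to g:=\inf_ng_n/n$.
Changing one time slice changes $\log W_n$ by at most $2\log(1/\kappa)$.
Azuma's inequality gives the almost sure limit and the bound on
$\E W_n^\alpha$. For $\alpha\leq1$, decomposing according to the positions at
multiples of $n$ gives
$e^{-\alpha g_{mn}}\leq\E W_{mn}^\alpha\leq((Cn)^d\,\E W_n^\alpha)^m$. Take
$\alpha=n^{-1/2}$ and let $m\to\infty$.
\end{proof}

We write $g^\mu$ to indicate the law, so that
$\Lambda_q^\mu-\Lambda_q^\nu=g^\nu-g^\mu$. For $0\leq t<n$, the
\textit{influence} of the site $(t,x)$ is
$$T_{t,x}:=\frac{\partial\log W_n}{\partial\eta_{t,x}}
=\frac{K_{0,t}(0,x)\,(DK_{t+1,n}\one)(x)}{W_n}.$$

\begin{lemma}\label{sign}
We have $\beta T_{t,x}\geq0$ and $|T_{t,x}|\leq C\mathsf{P}_n(X_t=x)$.
\end{lemma}

\begin{proof}
The second claim follows from \eqref{rel}. Since $D$ and $Q$ commute,
$$D(Q+\eta_tD)=(Q+D\eta_t)D.$$
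The entry of $Q+D\eta_t$ at $(x,x+z)$ is $Q(z)+\eta_{t,x+z}D(z)\geq0$. Hence
$DK_{t+1,n}\one$ is a product of nonnegative matrices applied to
$D\one=\beta\one$.
\end{proof}

Let $\E_s$ refer to the law $\mu_s:=s\mu+(1-s)\nu$. For integers $N\geq2$ and
$j\geq1$, set
$$\fT_j:=\frac1N\sum_{n=N+1}^{2N}\int_0^1\frac1n\sum_{t=0}^{n-1}\sum_x
\E_s|T_{t,x}|^j\,ds,\qquad r_N:=\frac{\log N}{\sqrt N}.$$
By Lemma \ref{sign} and H\"older's inequality,
\begin{equation}\label{holder}
\fT_1\leq C,\qquad\fT_2^{\,k-1}\leq\fT_1^{\,k-2}\,\fT_k.
\end{equation}

\begin{lemma}\label{interp}
If $\beta\neq0$, then
\begin{gather}
c\fT_k-C\fT_{k+1}-Cr_N\leq(-1)^{k-1}\sgn(\Delta\beta^k)(g^\nu-g^\mu)
\leq C\fT_k+Cr_N,\label{compare}\\
\fT_2\geq c\int_0^1g^{\mu_s}\,ds-Cr_N.\label{T2}
\end{gather}
\end{lemma}

\begin{proof}
Let $T^o_{t,x}$ be the value of $T_{t,x}$ when $\eta_{t,x}$ is set to zero.
Changing $\eta_{t,x}$ from $0$ to $u\in J$ multiplies $W_n$ by
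$1+uT^o_{t,x}\in[\kappa,1/\kappa]$. In particular, $T_{t,x}$ and $T^o_{t,x}$
have the same sign and are comparable. By Taylor's theorem,
\begin{align*}
\frac{d}{ds}\E_s\log W_n&=\sum_{t,x}\E_s\int\log(1+uT^o_{t,x})\,(\mu-\nu)(du)\\
&=\sum_{t,x}\E_s\Big[\frac{(-1)^{k-1}\Delta}{k}(T^o_{t,x})^k
+O(|T^o_{t,x}|^{k+1})\Big].
\end{align*}
Integrating, averaging over $n$, and using Lemmas \ref{finite} and \ref{sign}
gives \eqref{compare}.

For \eqref{T2}, fix $s$ and $t$, and let $W_n'$ be $W_n$ with $K_t$ replaced by
$Q$. Then
$$W_n/W_n'=1+\sum_x\eta_{t,x}T'_x\in[\kappa,1/\kappa],$$
where the $T'_x$ do not depend on $\eta_t$ and $|T'_x|\leq C|T_{t,x}|$. Hence
$\E_s\log(W_n/W_n')\geq-C\sum_x\E_sT_{t,x}^2$. On the other hand,
$$W_n'=\sum_zQ(z)\sum_xK_{0,t}(0,x)(K_{t+1,n}\one)(x+z),$$
and each inner sum has the law of $W_{n-1}$. (Shifts of the environment are
used similarly in \cite{Junk}.) By Jensen's inequality
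$\E_s\log W_n'\geq-g_{n-1}$. Therefore
$$C\sum_x\E_sT_{t,x}^2\geq g_n-g_{n-1}.$$
Average over $t$ and $n$, and note that $(g_{2N}-g_N)/N\geq g-Cr_N$.
\end{proof}

\subsection{Tilting the environment}
The next lemma is a quantitative form of the space-time results of \cite{YZ},
with the test statistics of \cite{Lacoin}. We prove it because we need it for
all pairs satisfying \eqref{rel}.

\begin{lemma}\label{gap}
Suppose that $\beta\neq0$ and that $\eta$ is centered with variance
$\sigma^2\geq\sigma_o^2>0$. Then $g\geq c\beta^4$ if $d=1$, and
$g\geq\exp\{-C\beta^{-4}\}$ if $d=2$. The constants may depend on $\sigma_o$.
\end{lemma}

\begin{proof}
Let $f$ be a probability vector on a cube of side $\lceil\sqrt L\rceil$, which
we may take to contain the origin. Put $W:=fK_{0,L}\one$ and
$d\tilde\PP:=W\,d\PP$. The measure $\tilde\PP$ is obtained by planting a path:
$X_0$ has law $f$, the pairs $(X_{t+1}-X_t,\eta_{t,X_t})$ are i.i.d.\ with law
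$(Q(z)+sD(z))\mu(ds)$, and the variables off the path are i.i.d.\ with law
$\mu$. The steps have law $Q$, whose mean we call $\xi$. The variables
$\tilde\eta_t:=\eta_{t,X_t}$ have mean $\beta\sigma^2$. With probability at
least $1-C/A^2$, the path stays in the tube
$$\mathcal{B}:=\{(t,x):0\leq t<L,\ |x-t\xi|\leq A\sqrt L\}.$$

Given $\eps>0$, we find an event $G$ with $\PP(G)+\tilde\PP(G^c)\leq\eps$.

If $d=1$, let $Y:=\sgn(\beta)\sum_{\mathcal{B}}\eta_{t,x}$ and
$G:=\{Y\geq|\beta|\sigma^2L/2\}$. Chebyshev's inequality, applied on and off
the path, gives
$$\PP(G)+\tilde\PP(G^c)\leq C/A^2+CA/(\beta^2\sqrt L).$$
Take $A$ large and then $L=\lceil C\beta^{-4}\rceil$.

If $d=2$, let $h(i,y):=i^{-1}\big(1-|y-i\xi|/(A\sqrt i)\big)_+$ and
$$Y:=\sum_{(s,x),(t,y)\in\mathcal{B},\ s<t}h(t-s,y-x)\,\eta_{s,x}\eta_{t,y}.$$
We have $h(i,y)\leq1/i$ and $\sum_yh(i,y)\leq CA^2$, so
$\E Y^2\leq CA^4L^2\log L$. Given a planted path in $\mathcal{B}$ and the
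$\tilde\eta_t$, the terms with both sites off the path obey the same second
moment bound. The terms with exactly one site on the path form a linear
combination of independent centered variables. Its coefficients are at most
$C\log L$ and have absolute sum at most $CA^2L^2$, so it obeys that bound too.
The remaining terms add up to
$$Y_1:=\sum_{0\leq s<t<L}h(t-s,X_t-X_s)\,\tilde\eta_s\tilde\eta_t.$$
Changing one step of the path changes $h(i,\cdot)$ by at most $Ci^{-3/2}$.
Resampling the step at time $s$ therefore shows that the term with $t-s=i$ has
mean $\beta^2\sigma^4\tilde\E h(i,X_i-X_0)+O(i^{-3/2})$. For large $A$ we have
$\tilde\E h(i,X_i-X_0)\geq1/(2i)$, so
$$\tilde\E Y_1\geq c\beta^2L\log L-CL.$$
Resampling one pair $(X_{t+1}-X_t,\tilde\eta_t)$ changes $Y_1$ by at most
$C\sqrt L$. By the Efron--Stein inequality, $Y_1$ has variance at most $CL^2$.
Take $G:=\{Y\geq c\beta^2L\log L/2\}$ and $L=\lceil\exp(C\beta^{-4})\rceil$.
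Then $\PP(G)+\tilde\PP(G^c)\leq C/A^2+CA^4/(\beta^4\log L)\leq\eps$ for
suitable constants.

In both cases, the Cauchy--Schwarz inequality gives
$\E W^{1/2}\leq\PP(G)^{1/2}+\tilde\PP(G^c)^{1/2}\leq2\sqrt\eps$. Partition
$\Z^d$ into cubes $U$ of side $\lceil\sqrt L\rceil$. By Jensen's and
Hoeffding's inequalities, uniformly over $f$ supported in a cube $U_o$,
$$\E(fK_{0,L}\one_U)^{1/2}\leq\min\big\{2\sqrt\eps,\
Ce^{-c\,\mathrm{dist}(U,U_o+L\xi)^2/L}\big\}.$$
For small $\eps$, the sum of the right side over $U$ is at most $1/2$.
Decomposing $W_{mL}$ according to the cubes visited at multiples of $L$ gives
$\E W_{mL}^{1/2}\leq2^{-m}$. Hence $g\geq1/L$.
\end{proof}

At least one of $\mu,\nu$ is nondegenerate, so the variance of $\mu_s$ is
bounded from below for $s\in[1/4,3/4]$. By \eqref{T2},
\begin{equation}\label{T2low}
\fT_2\geq c\beta^4-Cr_N\quad(d=1),\qquad
\fT_2\geq ce^{-C\beta^{-4}}-Cr_N\quad(d=2).
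\end{equation}
It remains to show that $\fT_{k+1}=o(\fT_k)$.

\section{Estimating the influences}\label{secinfl}

In this section $Q=Q_\theta$ and $D=D_\theta$, with $\theta$ small. All
estimates are uniform over centered laws on $J$. We also use other tilts
$\lambda$ in a fixed bounded set, and we write
$\xi(\lambda):=\nabla\log\phi(\lambda)$ for the mean of $Q_\lambda$. Changing
the tilt multiplies the weights of all paths with given endpoints and length by
one deterministic factor. For random variables $\|\cdot\|_p$ is the $L^p$ norm,
and for functions on $\Z^d$ we write $|\cdot|_p$ for the $\ell^p$ norm. Put
$H(s):=\sum_{j=0}^s(j+1)^{-d/2}$.

Since $\cR-\cR$ generates $\Z^d$, the Fourier transforms satisfy
$|\hat Q_\lambda(w)|\leq e^{-c|w|^2}$ and
$|\hat D_\lambda(w)|\leq|\beta(\lambda)|+C|w|$ on $[-\pi,\pi]^d$. Consequently
\begin{gather}
|D_\lambda^iQ_\lambda^s|_\infty\leq
C\big(|\beta(\lambda)|+(s+1)^{-1/2}\big)^i(s+1)^{-d/2}\qquad(i=0,1),
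\label{sup}\\
\sum_{j<s}|D_\lambda Q_\lambda^jf|_2^2\leq
C|f|_2^2+C\beta(\lambda)^2H(s)|f|_1^2.\label{plancherel}
\end{gather}
The local central limit theorem gives, for large $s$,
\begin{equation}\label{llt}
Q_\lambda^s(z)\geq cs^{-d/2}\qquad\text{if }|z-s\xi(\lambda)|\leq\sqrt s.
\end{equation}
Finally, if $G_s:=G_0K_{0,s}$ for a deterministic row vector $G_0$, then
\begin{equation}\label{duhamel}
G_sf=G_0Q^sf+\sum_{j<s}\sum_yG_j(y)\,\eta_{j,y}\,(DQ^{s-1-j}f)(y).
\end{equation}
For deterministic $f$, the terms of the double sum are martingale differences
in the lexicographic order.

\subsection{The second moment and Theorem \ref{dichotomy}(b)}\label{sssecond}
Let $b_t:=\E|K_{0,t}(0,\cdot)|_2^2$ and $u_i:=\sigma^2|DQ^i|_2^2$, where
$\sigma^2$ is the variance of $\eta$. By \eqref{duhamel},
$$b_t=|Q^t|_2^2+\sum_{j<t}b_ju_{t-1-j},\qquad
\sum_{i\geq0}u_i=\int_{[-\pi,\pi]^d}
\frac{\sigma^2|\hat D|^2}{1-|\hat Q|^2}\,\frac{dw}{(2\pi)^d}.$$
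At $\theta=0$, $Q+\eta D$ is a uniformly elliptic probability vector. Hence
$$|\hat Q|^2+\sigma^2|\hat D|^2=\E|\hat Q+\eta\hat D|^2\leq1-c|w|^2.$$
Since $1-|\hat Q|^2\leq C|w|^2$, we get $\sum_iu_i\leq1-c$, and therefore
\begin{equation}\label{base}
\sum_{t\leq r}b_t\leq CH(r)\qquad\text{when }\theta=0.
\end{equation}

Now let $d\geq3$. We have $|\hat D_\theta|\leq|\hat D_0|+C|\theta|$ and
$1-|\hat Q_\theta|^2\geq(1-C|\theta|)(1-|\hat Q_0|^2)$, and $|w|^{-2}$ is
integrable. So $\sum_iu_i<1$ for small $\theta$ as well. Then
$\sum_tb_t<\infty$, and $\E W_n^2=1+\sigma^2\beta^2\sum_{t<n}b_t$ is bounded.
The martingale $W_n$ has a positive limit with positive probability, so $g=0$.
Thus $\Lambda_q=\log\phi$ near $0$, and Theorem \ref{dichotomy}(b) follows by
convex duality.

In the rest of this section $d\leq2$.

\subsection{Higher moments}
Write $\beta=\beta(\theta)$ and $\rho_s:=|\beta|+(s+1)^{-1/2}$.

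\begin{lemma}\label{moments}
For each $p\geq2$ there are $c_p,C>0$ with the following property. Suppose that
$|\theta|\leq c_p$ and $\beta^2H(s)\leq c_p$. For the kernels with any tilt
$\lambda$ such that $|\lambda-\theta|\leq|\beta|$, and for all $z$ and all
deterministic $f$,
\begin{gather}
\|K_{0,s}(0,z)\|_p\leq C(s+1)^{-d/2}e^{-c|z-s\xi(\lambda)|/\sqrt{s+1}},
\label{m1}\\
\|(DK_{0,s})(0,z)\|_p\leq C\rho_s(s+1)^{-d/2},\label{m2}\\
\|(K_{0,s}f)(0)-(Q^sf)(0)\|_p\leq
C(s+1)^{-d/2}\big(|f|_2+\rho_s\sqrt{H(s)}\,|f|_1\big).\label{m3}
\end{gather}
\end{lemma}

\begin{proof}
Let $A_r(p):=\big\|\,|K_{0,r}(\cdot,0)|_2\big\|_p$, computed with zero tilt.
Call $p$ \textit{good} if $\min_{r\leq r_o}A_r(p)\to0$ as $r_o\to\infty$,
uniformly in the law of $\eta$.

\textit{Step 1: the lemma holds for good $p$.} Fix $i\in\{0,1\}$ and let
$G_s^\lambda:=(D^iK_{0,s})(0,\cdot)$, with tilt $\lambda$. We show by induction
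on $s$, as long as $\beta^2H(s)\leq c_p$, that
\begin{equation}\label{induct}
\|G_s^\lambda(z)\|_p\leq C_1\rho_s^i(s+1)^{-d/2}\qquad
\text{for all $z$ and all }|\lambda-\theta|\leq\rho_s.
\end{equation}
The constants $C$ below do not depend on $C_1$.

Suppose that \eqref{induct} holds before time $s\geq1$, and let
$|\lambda-\theta|\leq\rho_s$. For $j\leq s/2$ we have
$\rho_j-\rho_s\geq c(j+1)^{-1/2}$. Apply \eqref{induct} at time $j$ with the
tilt $\lambda+\lambda'$, where $\lambda'$ has length $c(j+1)^{-1/2}$ and points
along $y-j\xi(\lambda)$. Changing the tilt back to $\lambda$ gives
\begin{equation}\label{retilt}
\|G_j^\lambda(y)\|_p\leq CC_1\rho_j^i(j+1)^{-d/2}
e^{-c|y-j\xi(\lambda)|/\sqrt{j+1}}.
\end{equation}
By Burkholder's and Minkowski's inequalities applied to \eqref{duhamel},
\begin{equation}\label{burk}
\|G_sf-G_0Q^sf\|_p^2\leq
C\sum_{j<s}\sum_y\|G_j(y)\|_p^2\,(DQ^{s-1-j}f)(y)^2.
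\end{equation}
Note that $|\beta(\lambda)|\leq C\rho_s$. By \eqref{induct} and
\eqref{plancherel}, the terms with $j>s/2$ contribute at most
$$CC_1^2\rho_s^{2i}(s+1)^{-d}\big(|f|_2^2+\rho_s^2H(s)|f|_1^2\big).$$
By \eqref{sup}, the terms with $j\leq s/2$ contribute at most
$$C\rho_s^2(s+1)^{-d}|f|_1^2\,\Sigma,\qquad
\Sigma:=\sum_{j\leq s/2}\sum_y\|G_j(y)\|_p^2.$$
If $i=0$, then $\Sigma\leq CC_1^2H(s)$ by \eqref{retilt}. If $i=1$, we use a
deterministic bound for $j<j_o$ and \eqref{retilt} for $j\geq j_o$, and get
$\Sigma\leq C(j_o)+CC_1^2(\beta^2H(s)+j_o^{-1/2})$. Bounding $G_0Q^sf$ by
\eqref{sup}, we obtain in both cases
\begin{equation}\label{onestep}
\|G_sf\|_p^2\leq\frac{\rho_s^{2i}}{(s+1)^d}\Big(C(j_o)|f|_1^2
+CC_1^2\big(|f|_2^2+(\rho_s^2H(s)+j_o^{-1/2})|f|_1^2\big)\Big).
\end{equation}

Apply this conditionally with $f=K_{s,s+r}(\cdot,z)$, which is independent of
the first $s$ slices and satisfies $G_sf=G_{s+r}(z)$. We have $|f|_1\leq C(r)$.
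If $|\lambda|\leq1/r$, then also $\|\,|f|_2\|_p\leq CA_r(p)$. For $s\geq r$ it
follows that
$$\|G_{s+r}(z)\|_p^2\leq\frac{\rho_{s+r}^{2i}}{(s+r+1)^d}
\Big(C(r,j_o)+C_1^2\big(CA_r(p)^2+C(r)(\rho_s^2H(s)+j_o^{-1/2})\big)\Big).$$
Choose $r$ so that $CA_r(p)^2\leq1/4$. Since $p$ is good, $r$ is bounded
uniformly in the law. Next choose $j_o$ and $s_o\geq r$ large and $c_p$ small,
so that for $s\geq s_o$ we have $|\lambda|\leq1/r$ and
$C(r)(\rho_s^2H(s)+j_o^{-1/2})\leq1/4$. Finally choose $C_1$ so that
$C_1^2\geq2C(r,j_o)$ and \eqref{induct} holds up to time $s_o+r$. This closes
the induction.

Now \eqref{m2} is \eqref{induct} with $i=1$. The argument for \eqref{retilt}
gives \eqref{m1}. The bounds on the two parts of \eqref{burk} with $i=0$ give
\eqref{m3}.

\textit{Step 2: every $p$ is good.} By translation invariance $A_r(2)^2=b_r$,
so $2$ is good by \eqref{base}. Suppose that $p$ is good. With $\theta=0$,
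\eqref{m1} holds at all times and gives $A_r(p)\leq Cr^{-d/4}$. At zero tilt,
a column of $K_{0,r}$ has at most $Cr^d$ nonzero entries, each at most one. So
$A_r(\infty)\leq Cr^{d/2}$. By interpolation,
$$A_r(4p/3)\leq A_r(p)^{3/4}A_r(\infty)^{1/4}\leq Cr^{-d/16}.$$
Thus $4p/3$ is good, and the claim follows by iteration.
\end{proof}

\subsection{Influences on a bridge}
Let $\beta\neq0$. Fix $b>3$, with $b<4$ if $d=1$, and set
$$\ell:=\lceil|\beta|^{-b}\rceil,\qquad\zeta:=|\beta|^{3/2}.$$
Then $\beta^2H(2\ell)\leq\ell^{-c}$, so Lemma \ref{moments} applies up to time
$2\ell$, for any given $p$, once $\theta$ is small. We write $O(\ell^{-\infty})$
for a quantity that is $O(\ell^{-K})$ as $\theta\to0$, for every $K$. Define
$$\Gamma_m(y,z):=\frac{K_{0,m}(y,z)}{Q^m(y,z)},\qquad
\tau_x(y,z):=\frac{\partial\log K_{0,2\ell}(y,z)}{\partial\eta_{\ell,x}}.$$
Neither quantity depends on the tilt. By \eqref{rel}, we always have
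$\Gamma_m\geq\kappa^m$ and $\sum_x|\tau_x|\leq C$. Also, $\tau_x(y,z)=0$ unless
$|x-y|\leq C\ell$.

\begin{lemma}\label{bridge}
Let $\ell\leq m\leq2\ell$ and $|z-y-m\xi(\theta)|\leq2\zeta m$.
\begin{itemize}
\item[(a)] $\|\Gamma_m(y,z)\|_p\leq C(p)$ for every $p$, once $\theta$ is small.
\item[(b)] $\PP(\Gamma_m(y,z)\leq u)\leq Cu^c+O(\ell^{-\infty})$, uniformly in
$u>0$.
\item[(c)] Let $m=2\ell$ and $\delta>0$. With probability
$1-O(\ell^{-\infty})$,
$$\max_x|\tau_x(y,z)|\leq|\beta|\ell^{-d/2+\delta}\quad\text{and}\quad
\sum_x|\tau_x(y,z)|\leq|\beta|\ell^\delta.$$
\end{itemize}
\end{lemma}

\begin{proof}
Use the tilt $\lambda$ with $\xi(\lambda)=(z-y)/m$. It satisfies
$|\lambda-\theta|\leq C\zeta\leq|\beta|$. Part (a) follows from \eqref{m1} and
\eqref{llt}.

For the other parts we reveal the slices backwards from time $m$. Let
$r:=\lfloor\ell^{1/8}\rfloor$. For $0\leq j\leq r^2$, put
$f_j:=K_{m-j,m}(\cdot,z)$ and $Z_j:=|f_j|_1$, and let $\mathcal{F}_j$ be
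generated by the last $j$ slices. Then $(Z_j)$ is a martingale with $Z_0=1$ and
$Z_{j+1}\geq\kappa Z_j$. By \eqref{m1} and Minkowski's inequality, for
$j\leq j'\leq r^2$,
$$\E[Z_{j'}^2\mid\mathcal{F}_j]\leq CZ_j^2,\qquad
\E[\,|f_{j+r}|_2\mid\mathcal{F}_j]\leq Cr^{-d/4}Z_j.$$
The Paley--Zygmund inequality gives
$\PP(Z_{j'}\geq Z_j/2\mid\mathcal{F}_j)\geq c_o>0$. This has two consequences.

First, let $j_*$ be the first $j\in\{r,2r,\ldots,r^2\}$ such that
$|f_j|_2\leq C_2r^{-d/4}Z_j$. For large $C_2$, each of these $r$ trials succeeds
with conditional probability at least $c_o/2$. So $j_*$ exists with probability
at least $1-e^{-cr}$.

Second, start at any stopping time $j$. By Markov's inequality, the conditional
probability that $Z$ falls to $c_oZ_j/4$ or below and yet
$Z_{r^2}\geq Z_j/2$ is at most $c_o/2$. So with conditional probability at
least $c_o/2$ there is no such fall. The value just after a fall is at least
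$\kappa c_oZ_j/4$. Iterating gives
\begin{equation}\label{lowtail}
\PP\big(\min_{j\leq r^2}Z_j\leq u\big)\leq Cu^c.
\end{equation}

Condition on $\mathcal{F}_{j_*}$, and put $f:=f_{j_*}$ and $s:=m-j_*$. The
support of $f$ lies within distance $C\ell^{1/4}$ of $z$, so
$(Q^sf)(y)\geq c\ell^{-d/2}|f|_1$ by \eqref{llt}. Also $\rho_s\leq C|\beta|$. By
\eqref{m3}, the conditional $L^p$ norm of $(K_{0,s}f)(y)-(Q^sf)(y)$ is at most
$C\ell^{-d/2-c}|f|_1$, with $c$ independent of $p$. Since $p$ is arbitrary, with
probability $1-O(\ell^{-\infty})$,
\begin{equation}\label{denom}
K_{0,m}(y,z)=(K_{0,s}f)(y)\geq c\ell^{-d/2}|f|_1.
\end{equation}
Together with \eqref{sup} and \eqref{lowtail}, this proves (b).

For (c), note that
$$\frac{\partial K_{0,2\ell}(y,z)}{\partial\eta_{\ell,x}}
=K_{0,\ell}(y,x)\,(DK_{\ell+1,s}f)(x).$$
The two factors are conditionally independent. By \eqref{m1} and \eqref{m2},
the conditional $L^p$ norm of the product is at most
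$$C|\beta|\ell^{-d}|f|_1\,e^{-c|x-(y+z)/2|/\sqrt\ell}.$$
Apply Markov's inequality with large $p$, take a union bound over the
$O(\ell^d)$ relevant $x$, and divide by \eqref{denom}.
\end{proof}

\subsection{Controlling the speed of the path}
We now fix the parameters:
\begin{equation}\label{params}
\begin{aligned}
d=1:&\quad b\in(3,4),&&N:=\lceil|\beta|^{-8k}\rceil;\\
d=2:&\quad b=80,&&N:=\lceil\exp(|\beta|^{-5})\rceil.
\end{aligned}
\end{equation}
Let $N<n\leq2N$ and $\ell\leq t\leq n-\ell$. Call a pair $(y,z)$
\textit{regular} if $|z-y-2\ell\xi(\theta)|\leq2\ell\zeta$. Let $\mathcal{A}_t$
be the event that $(X_{t-\ell},X_{t+\ell})$ is regular.

\begin{lemma}\label{speed}
$\E\,\mathsf{P}_n(\mathcal{A}_t^c)$ is $O(\ell^{-\infty})$ if $d=1$, and at most
$\exp(-|\beta|^{-6})$ if $d=2$.
\end{lemma}

\begin{proof}
Let $h:=\ell$ if $d=1$, and $h:=\lceil|\beta|^{-20}\rceil$ if $d=2$. Put
$\gamma:=C_3h^{-1}\log^2h$ for a large constant $C_3$. Let $\mathcal{G}$ be the
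event that
\begin{equation}\label{goodevent}
K_{s,s+m}(y,z)\geq e^{-\gamma m}Q^m(y,z)
\end{equation}
whenever $[s,s+m]\subset[0,n]$, $m\geq2\ell$, $|y|\leq Cn$ and
$|z-y-m\xi(\theta)|\leq\zeta m$.

To estimate $\PP(\mathcal{G}^c)$, cut $[s,s+m]$ into pieces with lengths in
$[h,2h]$. At the ends of the pieces, force the path through lattice points
nearest to the straight line from $y$ to $z$. Using \eqref{llt} with the tilt
centered on that line, we get
$$K_{s,s+m}(y,z)/Q^m(y,z)\geq\prod_i\big(ch^{-d/2}\Gamma^{(i)}\big).$$
The $\Gamma^{(i)}$ are independent ratios to which Lemma \ref{bridge} applies
with $h$ in place of $\ell$. Thus $Y_i:=\max\{0,-\log\Gamma^{(i)}\}$ satisfies
$Y_i\leq Ch$ and $\PP(Y_i>\log^2h)=O(h^{-\infty})$.

If $d=1$, then $n$ is at most a power of $h$, and a union bound gives
$\PP(\mathcal{G}^c)=O(\ell^{-\infty})$. If $d=2$, then $\E Y_i\leq2\log^2h$ and
there are at least $ch^3$ pieces. By Hoeffding's inequality, the average of the
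$Y_i$ exceeds $3\log^2h$ with probability at most $e^{-ch}$. Hence
$\PP(\mathcal{G}^c)\leq n^Ce^{-ch}$.

Choose integer intervals
$[t-\ell,t+\ell]=\mathcal{I}_0\subset\cdots\subset\mathcal{I}_{j_1}=[0,n]$, each
at most twice as long as the previous one, with $j_1\leq\log_2n$. Let $w_j$ be
the mean velocity of the path on $\mathcal{I}_j$, and put
$\eps:=\zeta/(3\log N)$. On $\mathcal{A}_t^c$, either
$|w_{j_1}-\xi(\theta)|>\eps$, or there is a $j$ with
\begin{equation}\label{dev}
|w_{j+1}-\xi(\theta)|\leq\zeta\quad\text{and}\quad|w_j-w_{j+1}|>\eps.
\end{equation}
Indeed, if the first alternative fails, take the largest $j$ with
$|w_j-w_{j+1}|>\eps$.

Consider \eqref{dev}. Let $m$ be the length of $\mathcal{I}_{j+1}$, and
condition $\mathsf{P}_n$ on the positions $y,z$ at its ends. The conditional
probability of \eqref{dev} is the weight of the paths from $y$ to $z$ that
satisfy it, divided by the weight of all paths from $y$ to $z$. Use the tilt
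$\lambda$ with $\xi(\lambda)=(z-y)/m$. The numerator has expectation at most
$Ce^{-c\eps^2m}$, by Hoeffding's inequality. On $\mathcal{G}$ the denominator is
at least $cm^{-d/2}e^{-\gamma m}$, by \eqref{goodevent} and \eqref{llt}. The
first alternative is handled in the same way, because
$W_n\geq cn^{-d/2}e^{-\gamma n}$ on $\mathcal{G}$.

In both dimensions $\gamma=o(\eps^2)$. Summing over $j,y,z$ gives
$$\E\,\mathsf{P}_n(\mathcal{A}_t^c)\leq\PP(\mathcal{G}^c)+n^Ce^{-c\eps^2\ell}.$$
Finally, $\eps^2\ell\geq c|\beta|^{3-b}/\log^2|\beta|$ if $d=1$, and
$\eps^2\ell\geq c|\beta|^{-67}$ if $d=2$.
\end{proof}

Let $\tau_x(y,z)$ and $\Gamma(y,z)=\Gamma_{2\ell}(y,z)$ now refer to the block
$[t-\ell,t+\ell]$. The influence $T_{t,x}$ is the $\mathsf{P}_n$-average of
$\tau_x(X_{t-\ell},X_{t+\ell})$. Let $S_x$ be the same average under
$\mathsf{P}_n(\,\cdot\mid\mathcal{A}_t)$. Then
$\sum_x|T_{t,x}-S_x|\leq C\mathsf{P}_n(\mathcal{A}_t^c)$, and so
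\begin{equation}\label{TS}
\Big|\sum_x|T_{t,x}|^j-\sum_x|S_x|^j\Big|\leq C\mathsf{P}_n(\mathcal{A}_t^c)
\qquad(1\leq j\leq k+1).
\end{equation}
The times $t$ within $\ell$ of $0$ or $n$ contribute at most $C\ell/N$ to
$\fT_j$.

\subsection{Finishing the proof of Theorem \ref{main} when $d=1$}
The number of regular pairs that the path can visit is at most a power of
$\ell$. So with probability $1-O(\ell^{-\infty})$, Lemma \ref{bridge}(c) holds
for all of them. By convexity, on this event
$$\sum_x|S_x|^j\leq|\beta|^j\ell^{-(j-1)/2+j\delta}.$$
Take $b$ close to $4$ and $\delta$ small. By \eqref{TS}, Lemma \ref{speed} and
$\ell/N\leq|\beta|^{8k-4}$,
$$\fT_j\leq|\beta|^{3j-2-o(1)}\qquad(1\leq j\leq k+1).$$
Since $r_N\leq|\beta|^{4k-o(1)}$, \eqref{T2low} gives $\fT_2\geq c\beta^4$. By
\eqref{holder},
$$\fT_k\geq|\beta|^{4(k-1)-(k-2)+o(1)}=|\beta|^{3k-2+o(1)}.$$
Thus $\fT_k=|\beta|^{3k-2+o(1)}$, while $\fT_{k+1}$ and $r_N$ are $o(\fT_k)$.
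The theorem follows from \eqref{compare}. \qed

\subsection{Finishing the proof of Theorem \ref{main} when $d=2$}
Here $\fT_k$ is itself $O(\ell^{-\infty})$, so we cannot discard events of that
probability. We need an estimate in which the errors are relative.

Condition on the environment outside the slices $t-\ell,\ldots,t+\ell-1$. Let
$\mathsf{m}$ be the probability measure on regular pairs that is proportional to
$K_{0,t-\ell}(0,y)\,Q^{2\ell}(y,z)\,(K_{t+\ell,n}\one)(z)$. Then $S_x=A_x/B$,
where
$$A_x:=\sum_{y,z}\mathsf{m}(y,z)\Gamma(y,z)\tau_x(y,z),\qquad
B:=\sum_{y,z}\mathsf{m}(y,z)\Gamma(y,z).$$

\begin{lemma}\label{block}
For small $\theta$, uniformly over finitely supported probability measures
$\mathsf{m}$ on regular pairs,
$$\E\sum_x|S_x|^{k+1}\leq3\ell^{-1/2}\,\E\sum_x|S_x|^k+Ce^{-c\ell}.$$
\end{lemma}

\begin{proof}
Let $\psi(x):=e^{-|x|/\ell^2}$ and
$M(x):=\sum_{y,z}\mathsf{m}(y,z)\psi(y-x)\leq1$. We first show that
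\begin{equation}\label{Mbound}
\sum_xM(x)^k\leq\ell^{5k}\,\E\sum_x|S_x|^k.
\end{equation}
Put $\bar\tau_x:=\E[\Gamma(y,z)\tau_x(y,z)]$ for a regular pair. Then
$\sum_x|\bar\tau_x|\leq C$, and $\bar\tau_x=0$ unless $|x-y|\leq C\ell$. Use the
tilt $\lambda$ with $\xi(\lambda)=(z-y)/(2\ell)$. The vector
$D_\lambda-\beta(\lambda)Q_\lambda$ has total mass zero, so the Fourier bound
behind \eqref{sup}, together with \eqref{llt}, gives
$$\sum_x\bar\tau_x
=\frac{(D_\lambda Q_\lambda^{2\ell-1})(y,z)}{Q_\lambda^{2\ell}(y,z)}
=\beta(\lambda)+O(\ell^{-1/2})=\beta(1+o(1)).$$
On the support of $\bar\tau$ we have
$\psi(x-x')=\psi(y-x')(1+O(1/\ell))$, and $1/\ell=o(|\beta|)$. Therefore
$$\tfrac12|\beta|M(x')\leq\Big|\sum_x\psi(x-x')\E A_x\Big|
\leq C\sum_x\psi(x-x')\|S_x\|_k.$$
The last step uses $A_x=S_xB$ and $\|B\|_2\leq C$, which holds by Lemma
\ref{bridge}(a). Since $|\psi|_1\leq C\ell^4$, Young's inequality gives
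\eqref{Mbound}.

By Lemma \ref{bridge}(c) and a union bound over the regular pairs with
$|y-x|\leq C\ell$, we have $\PP(|S_x|>\ell^{-1/2})=O(\ell^{-\infty})$. By Lemma
\ref{bridge}(a), $\|A_x\|_{2k+2}\leq CM(x)$. Also $\sum_x|S_x|^{k+1}\leq C$.
So for any fixed $K$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{split}
\E\sum_x|S_x|^{k+1}\leq\ell^{-1/2}\,\E\sum_x|S_x|^k
+O(\ell^{-\infty})\sum_xM(x)^k+C\,\PP(B<\ell^{-K}).
\end{equation}
By \eqref{Mbound}, the middle term is at most $\ell^{-1/2}\E\sum_x|S_x|^k$. For
the last term we distinguish two cases.

Suppose that $\max_xM(x)\geq1/\ell$. If $B<u/2$, then the pairs with $\Gamma<u$
have $\mathsf{m}$-measure at least $1/2$. By Markov's inequality and Lemma
\ref{bridge}(b), we can fix $K$ so that
$$C\,\PP(B<\ell^{-K})\leq\ell^{-6k-1}\leq\ell^{-5k-1}\sum_xM(x)^k
\leq\ell^{-1}\,\E\sum_x|S_x|^k.$$

Suppose instead that $\max_xM(x)<1/\ell$. Partition $\Z^2$ into squares $U$ of
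side $C_4\ell$, and color them periodically with four colors so that squares of
the same color do not touch. Let $B_U$ and $\mathsf{m}_U$ be the parts of $B$
and of the total mass of $\mathsf{m}$ that come from $y\in U$. For large $C_4$,
the $B_U$ of one color are independent. They satisfy $\E B_U=\mathsf{m}_U$,
$\E B_U^2\leq C\mathsf{m}_U^2$ and $\mathsf{m}_U\leq C/\ell$. Some color has
total mass at least $1/4$. Independent nonnegative variables obey
$$\PP\Big(\sum B_U\leq\sum\E B_U-u\Big)\leq
\exp\Big\{-\frac{u^2}{2\sum\E B_U^2}\Big\},$$
so $\PP(B<1/8)\leq e^{-c\ell}$. In both cases the lemma follows from
\eqref{split}.
\end{proof}

Lemmas \ref{speed} and \ref{block}, with \eqref{TS} and \eqref{params}, give
$$\fT_{k+1}\leq3\ell^{-1/2}\fT_k+\exp(-|\beta|^{-5}/2).$$
We also have $r_N\leq\exp(-|\beta|^{-5}/3)$. By \eqref{holder} and
\eqref{T2low}, $\fT_k\geq\exp(-C\beta^{-4})$. Hence $\fT_{k+1}$ and $r_N$ are
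$o(\fT_k)$, and \eqref{compare} gives the lower bound on $\mathcal{D}(\theta)$.

For the upper bound, let $b>3$ be arbitrary. By \eqref{m1},
$\|W_\ell\|_2\leq C$, so $\PP(W_\ell\geq1/2)\geq c$. Azuma's inequality then
gives $g_\ell\leq C\sqrt\ell$. Hence both $g^\mu$ and $g^\nu$ are at most
$C|\beta|^{b/2}$. \qed

\section{Recovering the environment for space-only RWRE}\label{secglobal}

In this section $d\geq2$ and $\cR=\{\pm e_i\}_{i=1}^d$. The arguments apply to
both space-only and space-time walks. We no longer assume that $\eta$ is
centered.

\subsection{Reducing to an edge of the domain}
Fix orthogonal steps $e,e'\in\cR$. For $\theta\in\mathbb{R}$, let
$$Z_n(\theta):=E_o^\omega\big[e^{\theta\langle e,X_n\rangle},\
\text{each of the first $n$ steps is $e$ or $e'$}\big].$$
Such paths never revisit a site. Thus $Z_n$ is the partition function of a
model in dimension $1+1$, which satisfies \eqref{rel} after centering and
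normalization. By Lemma \ref{finite}, $F(\theta):=\lim n^{-1}\log Z_n(\theta)$
exists, and
\begin{equation}\label{frac}
\E Z_m(\theta)^\alpha\leq e^{\alpha mF(\theta)+C\alpha^2m}.
\end{equation}
The following form of continuity at the boundary shows that $I_q$ determines
$F$. The boundary of the domain is studied in detail in \cite{BMRSb}.

\begin{lemma}\label{edge}
$F(\theta)=\lim_{t\to\infty}\{\Lambda_q(\theta e+t(e+e'))-t\}$.
\end{lemma}

\begin{proof}
Restricting to the steps $e,e'$ shows that the expression in braces is at least
$F(\theta)$. For the converse, cut the path into blocks of $m$ steps and fix
their endpoints $x_0,x_1,\ldots$. Call $L_i:=\langle e+e',x_i\rangle$ the level
of $x_i$, and let $\delta_i:=m-(L_{i+1}-L_i)\geq0$. Then $\delta_i=0$ exactly
when block $i$ uses only the steps $e$ and $e'$.

Call block $i$ \textit{fresh} if $\delta_i=0$ and $L_i=\max_{j\leq i}L_j$. Fresh
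blocks use disjoint ranges of levels, so their weights are independent. The
quantity $\max_{j\leq i}L_j-L_i$ increases by at most $\delta_i$ in block $i$,
and it decreases by at least one in a block with $\delta_i=0$ that is not
fresh. Hence at most $2\sum_i\delta_i$ blocks are not fresh.

Consider the contribution of these endpoints to
$e^{-tn}E_o^\omega[e^{\langle\theta e+t(e+e'),X_n\rangle}]$, where $m$ divides
$n$. It is a product over blocks. A fresh block contributes at most a copy of
$Z_m(\theta)$, and any block contributes at most $e^{|\theta|m-t\delta_i}$. If
$t\geq2m(|\theta|+|F(\theta)|)$, the product over the blocks that are not fresh
is at most $e^{mF(\theta)}$ raised to their number. By \eqref{frac}, for
$\alpha\leq1$,
$$\E\Big[\big(e^{-tn}E_o^\omega[e^{\langle\theta e+t(e+e'),X_n\rangle}]
\big)^\alpha\Big]\leq
\big((2m+1)^de^{\alpha mF(\theta)+C\alpha^2m}\big)^{n/m}.$$
With $\alpha=m^{-1/2}$, Jensen's inequality gives
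$$\Lambda_q(\theta e+t(e+e'))-t\leq F(\theta)+Cm^{-1/2}\log m.$$
Let $t\to\infty$ and then $m\to\infty$.
\end{proof}

Suppose first that we can choose $e,e'$ with $v(e)>0>v(e')$. Define $\theta_o$
by $v(e)e^{\theta_o}+v(e')=0$. Then $c_o:=\pi(e)e^{\theta_o}+\pi(e')$ is
deterministic and does not depend on $\mu$. So $F(\theta_o+\cdot)-\log c_o$ is
the function $\Lambda_q$ of the walk in dimension $1+1$ whose probability of a
step to the right is $\pi(e)e^{\theta_o}/c_o$. By Theorem \ref{oneplusone}, it
determines the law of $\pi(e)$, and hence $\mu$.

If there is no such choice, then $v$ is supported on a pair $\{e,-e\}$. Take any
$e'$ orthogonal to $e$. Then $\pi(e')=a(e')$ is deterministic, and Theorem
\ref{global} follows from the next result, applied to $w=\pi(e)/a(e')$ and
$\eps=e^\theta$.

\begin{theorem}\label{strictweak}
Let $(w_{t,x})$ be i.i.d.\ with values in a compact subset of $(0,\infty)$.
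Give the step $(t,x)\to(t+1,x)$ the weight $1$, and the step
$(t,x)\to(t+1,x+1)$ the weight $\eps w_{t,x}$. Let $f(\eps)$ be the exponential
growth rate of the total weight of all paths from the origin. The restriction
of $f$ to any interval $(0,\eps_o)$ determines the law of $w$.
\end{theorem}

This is the strict-weak polymer of \cite{CSS}, with general weights in place of
gamma weights.

\subsection{Proof of Theorem \ref{strictweak}}
We have $\E\log(1+\eps w)\leq f(\eps)\leq\log(1+\eps\E w)$, so $f$ determines
$\E w$. We may therefore compare two different laws with mean one. Write
$w=1+\eta$. This is the setting of Subsection \ref{ssinfl} with $\cR=\{0,1\}$
and
$$Q=\frac{(1,\eps)}{1+\eps},\qquad D=\frac{(0,\eps)}{1+\eps},\qquad
\beta=\frac{\eps}{1+\eps},$$
and \eqref{rel} holds uniformly in $\eps$. Take $N:=\lceil\eps^{-8k}\rceil$. By
\eqref{holder} and \eqref{T2low}, $\fT_k\geq c\eps^{4(k-1)}$, and so
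$r_N=o(\fT_k)$. We will show that
\begin{equation}\label{smallT}
\max_{t,x}T_{t,x}\leq C\eps\quad\text{with probability }1-O(\eps^\infty).
\end{equation}
This gives $\fT_{k+1}\leq C\eps\fT_k+O(\eps^\infty)=o(\fT_k)$. By
\eqref{compare}, the two growth rates then differ for all small $\eps$.

Let $U_m^\lambda(t,x)$ be the total weight of the $m$-step paths from $(t,x)$,
with $\lambda$ in place of $\eps$. Put
$R_m^\lambda(t,x):=U_m^\lambda(t,x+1)/U_m^\lambda(t,x)$. Keeping only the paths
that stay at $x$ at time $t$ in the denominator of $T_{t,x}$, we get
$T_{t,x}\leq\eps R^\eps_{n-t-1}(t+1,x)$. So it suffices to bound $R^\eps_m$.

For $\lambda\leq C\eps$, the increments of $m\mapsto\log U_m^\lambda$ are
$O(\eps)$, and their conditional means are $\lambda+O(\eps^2)$. By Azuma's
inequality and a union bound, with probability $1-O(\eps^\infty)$,
\begin{equation}\label{flat}
|\log U_m^\lambda(t,x)-\lambda m|\leq C(1+\eps^{3/2}m)
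\end{equation}
for all $0\leq t,x,m\leq5N$ and all $\lambda=2^j\eps$ with $0\leq j\leq100k$.
We work on this event. If $m\leq\eps^{-3/2}$, then \eqref{flat} gives
$R_m^\lambda\leq C$. We claim that for $\eps^{-3/2}<m\leq2N$,
\begin{equation}\label{recursion}
R_m^\lambda(t,x)\leq32\,R_{m'}^{8\lambda}(t,x),\qquad
m':=\lceil\eps^{1/4}m\rceil.
\end{equation}
At most $32k$ applications of \eqref{recursion} bring $m$ below $\eps^{-3/2}$,
and \eqref{smallT} follows.

To prove \eqref{recursion}, let $K^\lambda(x,y)$ be the weight of the paths
from $(t,x)$ to $(t+m',y)$, and put $y_o:=x+\lfloor3\lambda m'\rfloor$. Note
that $\lambda m'\to\infty$, and that the errors in \eqref{flat} are
$o(\lambda m')$ for all lengths up to $m$.

The paths in $U_m^\lambda(t,x+1)$ that are to the right of $y_o$ at time $t+m'$
have made at least $2\lambda m'$ jumps by then. Their weight is at most
$$2^{-2\lambda m'}U_{m'}^{2\lambda}(t,x+1)\,e^{\lambda(m-m')+o(\lambda m')}
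\leq e^{\lambda m+(1-2\log2+o(1))\lambda m'}\leq\tfrac12U_m^\lambda(t,x+1).$$
The paths in $U_{m'}^{8\lambda}(t,x)$ that end to the left of $y_o$ have weight
at most
$$2^{3\lambda m'}U_{m'}^{4\lambda}(t,x)\leq e^{(4+3\log2+o(1))\lambda m'}
\leq\tfrac12U_{m'}^{8\lambda}(t,x).$$
Two paths that exchange their order must meet, and switching them at the first
meeting shows that $r^\lambda(y):=K^\lambda(x+1,y)/K^\lambda(x,y)$ is
nondecreasing in $y$. The two displays therefore give
$$R_m^\lambda(t,x)\leq2r^\lambda(y_o),\qquad
R_{m'}^{8\lambda}(t,x)\geq\tfrac12r^{8\lambda}(y_o).$$
Since $r^\lambda=8r^{8\lambda}$, this proves \eqref{recursion}. The proofs of
Theorems \ref{strictweak} and \ref{global} are complete. \qed

\section{Open problems}\label{secopen}

The one-parameter assumption gives the influences a common sign (Lemma
\ref{sign}), and we do not know how to proceed without it.
\begin{enumerate}
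\item Does $I_q$ determine the law of an arbitrary uniformly elliptic i.i.d.\
environment? In general the influence of a site is a vector and $\Delta$ is a
tensor, so the leading term in Lemma \ref{interp} may cancel.
\item For ballistic space-only walks on $\Z^2$ and $\Z^3$ in one-parameter
environments, does the germ of $I_q$ at the velocity suffice? Theorem
\ref{global} uses velocities near the boundary of the domain.
\item Can the factor $|\xi-\xi_o|^{o(1)}$ in Theorem \ref{oneplusone} be
replaced by an explicit constant? Does the theorem hold without uniform
ellipticity, and in particular for the beta RWRE?
\end{enumerate}

\end{document}
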